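\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\begin{document}

\title{Acyclicity of the hyperfinite Murray--von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(\cM)$ be the algebra of all operators affiliated with a type $II_1$ factor $\cM$. We show that if $\cM$ is the hyperfinite factor $\cR$, or any McDuff factor, then the algebraic Hochschild and cyclic homology of $S(\cM)$ vanish in every degree, and the Lie algebra $S(\cM)$ is acyclic. In contrast, the first Hochschild homology group of $S(\cM)$ is non-zero when $\cM$ is a free group factor. For the ultrapower $\cR^\omega$ we also prove the multiplicative analogue: the unitary group of $\cR^\omega$ and the group of invertible elements of $S(\cR^\omega)$ are acyclic, and all higher algebraic $K$-groups of $S(\cR^\omega)$ are zero.
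\end{abstract}

\subjclass[2020]{46L10, 16E40, 46L57, 46L51, 20J05, 19D55}
\keywords{Murray--von Neumann algebras; derivations; Hochschild homology; McDuff factors; acyclic groups.}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a subfield of $\C$ and let $\cA$ be a unital $\Bbbk$-algebra. The \emph{Hochschild homology} $HH_n(\cA)$ is the homology of the complex $(\cA^{\otimes(n+1)})_{n\ge0}$ with boundary
\[
b(x_0\otimes\dots\otimes x_n)=\sum_{i=0}^{n-1}(-1)^i x_0\otimes\dots\otimes x_ix_{i+1}\otimes\dots\otimes x_n+(-1)^nx_nx_0\otimes\dots\otimes x_{n-1}.
\]
The tensor products are algebraic and taken over $\Bbbk$. Thus $HH_0(\cA)=\cA/[\cA,\cA]$, and $HH_1(\cA)=0$ means that every derivation from $\cA$ into its algebraic dual is inner. If $\cA$ is commutative, then $HH_1(\cA)$ is the module of K\"ahler differentials, through which all derivations of $\cA$ factor.

The algebra $S(0,1)$ of measurable functions has non-trivial derivations \cite{BCS}, so $HH_1(S(0,1))\neq0$. Ber, Huang, Kudaybergenov and Sukochev \cite{BHKS} showed that none of these derivations commutes with the dyadic translations. They also showed that $\frac{d}{dt}$ does not extend to the Murray--von Neumann algebra $S(\cR)$ of the hyperfinite $II_1$ factor $\cR$.

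The last statement reflects one of two vanishing theorems, in low degrees, for a $II_1$ factor $\cM$. First, every derivation of $S(\cM)$ is inner; this is the solution of the Ayupov--Kadison--Liu problem by Ber, Kudaybergenov and Sukochev \cite{BKS}. Second, $HH_0(S(\cM))=0$; see Dykema and Kalton \cite{DK} and Kadison, Liu and Thom \cite{KLT}. In fact, Thom and Wang \cite{TW} recently proved that each element of $S(\cM)$ is a single commutator, which settled the question of Kadison and Liu \cite{KL} on the Heisenberg relation. This leads one to ask:
\begin{quote}
\emph{is there a vanishing theorem for $S(\cM)$ in all degrees, with no continuity assumption?}
\end{quote}
Our main result is such a theorem for $\cR$ and for every McDuff factor, that is, every $II_1$ factor $\cM$ with $\cM\cong\cM\ovt\cR$.

\begin{theorem}\label{main}
Let $\cM=\cN\ovt\cR$, where $\cN$ is a von Neumann algebra with a faithful normal tracial state. Then, over every subfield $\Bbbk$ of $\C$,
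\[
HH_n(S(\cM))=0,\qquad n\ge0 .
\]
\end{theorem}

It follows that the cyclic homology of $S(\cM)$ vanishes and that $S(\cM)$ is acyclic as a Lie algebra (Corollary \ref{lie}). We know of no earlier computation of $HH_n(S(\cM))$ for any $n\ge1$ and any $II_1$ factor. The closest result is Wodzicki's vanishing theorem for stable $C^*$-algebras \cite{Wod}. A stable algebra has room for infinitely many orthogonal copies of an element, and a finite algebra does not.

A McDuff factor offers only subalgebras that \emph{almost} commute with a given finite set, and algebraic homology is insensitive to approximations. The main step is to replace approximate commutation by an exact identity. Given a finite subset of $S(\cM)$, we find a $II_1$ subfactor $\cP$ and operators $Y,a$ such that every $x$ in the set has the form
\begin{equation}\label{shape}
x=[Y,k]+ak'a^*,\qquad\text{where $k$ and $k'$ commute with $\cP$.}
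\end{equation}
The subfactor $\cP$ is built from a very sparse sequence of tensor factors. This device is suggested by the rapidly convergent series used in \cite{BHKS,BKS}.

Theorem \ref{main} has no analogue for the algebraic cohomology of $S(\cM)$ with coefficients in itself, and it does not hold for all $II_1$ factors. The second fact rests on the derivations constructed by Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY}.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(i)] For every $II_1$ factor $\cM$, the complex-linear algebraic Hochschild cohomology group $H^2(S(\cM),S(\cM))$ is non-zero.
\item[(ii)] If $\cM=L(\mathbb F_n)$ with $2\le n<\infty$, then $HH_1(S(\cM))\ne0$.
\end{enumerate}
\end{prop}

In particular, the Hochschild homology of the Murray--von Neumann algebra distinguishes the hyperfinite factor from the free group factors.

The question above also has a multiplicative form. A group is \emph{acyclic} if its integral homology, as a discrete group, vanishes in all positive degrees. De la Harpe and McDuff \cite{HM} proved that unitary groups of properly infinite von Neumann algebras are acyclic. The corresponding question for $II_1$ factors goes back to their paper and is recorded as open, already in degree two, in \cite{Sar}. We answer it for the ultrapower of $\cR$ along a free ultrafilter $\omega$ on $\N$. For $K_0$ and $K_1$ of algebras of affiliated operators, see \cite{Rei}.

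\begin{theorem}\label{groups}
The unitary group of $\cR^\omega$ and the group of invertible elements of $S(\cR^\omega)$ are acyclic. The algebraic $K$-groups $K_n(S(\cR^\omega))$ vanish for all $n\ge1$.
\end{theorem}

\section{Preliminaries}

We refer to \cite{FK} for measurable operators and to \cite{Lod} for Hochschild and cyclic homology. A \emph{matrix algebra} means $M_d(\C)$ with $d\ge2$.

\subsection{Murray--von Neumann algebras}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The closed densely defined operators affiliated with $\cM$ form a $*$-algebra $S(\cM)$. Their singular value functions satisfy
\begin{equation}\label{mu}
\mu(s+t;x+y)\le\mu(s;x)+\mu(t;y),\qquad \mu(s+t;xy)\le\mu(s;x)\mu(t;y).
\end{equation}
The measure topology is given by the complete $F$-norm
\[
\|x\|_S=\inf_{t>0}\big(t+\mu(t;x)\big)=\inf_p\big(\tau(\one-p)+\|xp\|\big),
\]
where $p$ runs over the spectral projections of $|x|$. Multiplication is continuous. The $F$-norm does not increase under multiplication by contractions, and $\|x\|_S$ is at most the trace of the support of $x$.

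A series $\sum x_i$ \emph{converges absolutely} if $\sum\|x_i\|_S<\infty$. Its terms may then be regrouped at will. If $\cL\subset\cM$ is a von Neumann subalgebra, then $S(\cL)$ is the closure of $\cL$ in $S(\cM)$.

\subsection{Tensor factors of a McDuff algebra}\label{factors}
Let $\cM=\cN\ovt\cR$. Write $\cR=\overline\bigotimes_{i\in\N}D_i$, where the $D_i$ are matrix algebras and every size occurs infinitely often. Call $I\subset\N$ \emph{ample} if every size occurs infinitely often among the $D_i$ with $i\in I$. For $I\subset\N$ put $\cR_I=\overline\bigotimes_{i\in I}D_i$ and
\[
\cS=S(\cM),\qquad \cS_I=S(\cR_I),\qquad \cS^I=S(\cN\ovt\cR_{\N\setminus I}).
\]
The algebras $\cS_I$ and $\cS^I$ commute. If $J\subset I$, then $\cS_J\subset\cS_I$ and $\cS^I\subset\cS^J$. The union of the algebras $\cN\ovt\cR_{\{1,\dots,l\}}$ is dense in $\cS$.

\subsection{Hochschild homology and subalgebras}\label{hoch}
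In this subsection $\cS$ may be any unital $\Bbbk$-algebra. For a unital subalgebra $\cA$, let $K(\cA)$ be the complex of $\cS$-bimodules $K_n=\cS\otimes\cA^{\otimes n}\otimes\cS$, $n\ge0$, with the bar differential
\begin{align*}
d\big(x[a_1|\dots|a_n]y\big)={}&xa_1[a_2|\dots|a_n]y+\sum_{l=1}^{n-1}(-1)^lx[a_1|\dots|a_la_{l+1}|\dots|a_n]y\\
&+(-1)^nx[a_1|\dots|a_{n-1}]a_ny.
\end{align*}
For $q\ge0$, take the tensor product over $\cS$ of $q+1$ copies of $K(\cA)$, and let $C^q(\cA)$ be its quotient by the commutators with $\cS$. As a vector space, $C^q(\cA)$ is the direct sum of the spaces $\cS^{\otimes(q+1)}\otimes\cA^{\otimes n_0}\otimes\dots\otimes\cA^{\otimes n_q}$. We write its elementary tensors as cyclic words
\[
x_0[\alpha_0]\,x_1[\alpha_1]\cdots x_q[\alpha_q],\qquad x_i\in\cS,\quad\alpha_i\in\cA^{\otimes n_i},
\]
of degree $n_0+\dots+n_q$. Each term of the differential either multiplies two adjacent entries in a bracket, or multiplies an end entry of a bracket into the adjacent $x_i$. It never multiplies two of the $x_i$.

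The next two lemmas are standard homological algebra.

\begin{lemma}\label{descent}
If $C^q(\cA)$ has zero homology for every $q\ge0$, then $HH_n(\cS)=0$ for every $n\ge0$.
\end{lemma}

\begin{proof}
For a complex $Z$ of $\cS$-bimodules in non-negative degrees, let $\mathbb H_*(Z)$ be the homology of the total complex of the Hochschild bicomplex $Z_m\otimes\cS^{\otimes n}$. It vanishes in negative degrees and turns short exact sequences into long exact sequences. Moreover, $\mathbb H_*(\cS)=HH_*(\cS)$.

Let $K=K(\cA)$, and let $L$ be the kernel of the surjective chain map $K\to\cS$ given by multiplication in degree zero. Put $T(i,j)=L^{\otimes_\cS i}\otimes_\cS K^{\otimes_\cS j}$, with $T(0,0)=\cS$. All terms of $K$ and $L$ are projective as left modules and as right modules. Hence there are exact sequences
\begin{equation}\label{ses}
0\to T(i+1,j)\to T(i,j+1)\to T(i,j)\to0 .
\end{equation}
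For $j\ge1$ the complex $T(0,j)$ consists of free bimodules, so
\[
\mathbb H_*(T(0,j))=H_*(C^{j-1}(\cA))=0.
\]
By \eqref{ses} and induction on $i$, we get $\mathbb H_*(T(i,j))=0$ whenever $j\ge1$. Now \eqref{ses} with $j=0$ gives
\[
HH_n(\cS)=\mathbb H_n(T(0,0))\cong\mathbb H_{n-1}(T(1,0))\cong\dots\cong\mathbb H_{-1}(T(n+1,0))=0.\qedhere
\]
\end{proof}

For $r\in\cS$ and $0\le i\le q$, define an operator $\theta_i(r)$ on $\cS^{\otimes(q+1)}$ as the difference of the two substitutions
\[
x_i\mapsto x_ir\qquad\text{and}\qquad x_{i+1}\mapsto rx_{i+1},
\]
with indices modulo $q+1$. It acts on $C^q(\cA)$ without changing the brackets.

\begin{lemma}\label{homotopy}
Let $\cA_0\subset\cA$ be a unital subalgebra and let $r\in\cA$ commute with $\cA_0$. Then $\theta_i(r)$ maps cycles of $C^q(\cA_0)$ to boundaries of $C^q(\cA)$.
\end{lemma}

\begin{proof}
Define a bimodule map $h:K(\cA_0)\to K(\cA)$ of degree one by
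\[
h\big(x[a_1|\dots|a_n]y\big)=\sum_{l=0}^n(-1)^lx[a_1|\dots|a_l|r|a_{l+1}|\dots|a_n]y.
\]
Since $r$ commutes with the $a_l$, we have $(dh+hd)(x[\alpha]y)=xr[\alpha]y-x[\alpha]ry$. Apply this homotopy in the $i$-th copy of $K(\cA_0)$.
\end{proof}

\section{Hochschild homology of Murray--von Neumann algebras}

\subsection{Two non-vanishing results}
We begin with Proposition \ref{sharp}, whose proof is short and independent of the rest of the paper. Part (i) comes from the fact that ring derivations of $S(\cM)$ are linear \cite{HKS}. We prove the case that we need by a series argument in the manner of \cite{BHKS}.

\begin{proof}[Proof of Proposition \ref{sharp}(i)]
Let $\partial:\C\to\C$ be a non-zero derivation over $\mathbb Q$. It vanishes on the dense subfield $\mathbb Q(i)$, so it is unbounded on every neighbourhood of $0$. Fix a Hamel basis $(v_i)$ of $S(\cM)$ over $\C$ and set $\nabla(\sum\lambda_iv_i)=\sum\partial(\lambda_i)v_i$. Then $\nabla(\lambda x)=\lambda\nabla(x)+\partial(\lambda)x$. Therefore
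\[
\Phi(x,y)=x\nabla(y)-\nabla(xy)+\nabla(x)y
\]
is a $\C$-bilinear $2$-cocycle. Suppose that it is the coboundary of a $\C$-linear map $T$. Then $\delta=\nabla-T$ is additive and satisfies the Leibniz rule, and $\delta(\lambda\one)=\partial(\lambda)\one$.

Take pairwise anticommuting self-adjoint unitaries $u_1,u_2,\ldots$ in $\cM$. Choose $\lambda_j\in\C$ with $|\lambda_j|\le2^{-j}$ and $|\partial(\lambda_j)|\ge j+\mu(\frac18;\delta(u_j))$. The contraction $h=\sum_j\lambda_ju_j$ satisfies $hu_j+u_jh=2\lambda_j\one$. Applying $\delta$ and using \eqref{mu}, we obtain
\[
|\partial(\lambda_j)|\le\mu(\tfrac18;\delta(h))+\mu(\tfrac18;\delta(u_j)).
\]
Thus $j\le\mu(\frac18;\delta(h))$ for all $j$, which is impossible.
\end{proof}

For part (ii) we pair a cycle with a skew form in two derivations, much as Mumford \cite{Mum} used a $2$-form to detect zero-cycles on a surface.

\begin{proof}[Proof of Proposition \ref{sharp}(ii)]
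We have $L(\mathbb F_n)\cong M_2(L(\mathbb F_{4n-3}))$ by \cite{Voi}, and Hochschild homology is Morita invariant. So we may assume that $n\ge4$. Let $s_1,\dots,s_n$ be free semicircular generators of $\cM$. Put $E=S(\cM\ovt\cM^{\rm op})$, $L_x=x\otimes\one$ and $R_x=\one\otimes x^{\rm op}$.

By \cite[Theorem 1.1]{HKSY}, for any $\eta_1,\dots,\eta_n\in E$ there is a linear map $\delta:\cM\to E$ with $\delta(xy)=L_x\delta(y)+R_y\delta(x)$ and $\delta(s_j)=\eta_j$. Every such derivation extends to $S(\cM)$ \cite[Section 4]{Thom}. Let $\xi\mapsto\xi^t$ be the anti-automorphism of $E$ that exchanges $L_x$ and $R_x$. For derivations $\delta,\delta':S(\cM)\to E$ set
\[
\Omega(x\otimes y)=\delta(x)^t\delta'(y)-\delta(y)^t\delta'(x).
\]
Evaluate the two terms of $\Omega$ separately on $b(x\otimes y\otimes z)=xy\otimes z-x\otimes yz+zx\otimes y$. By the Leibniz rule, each gives $\delta(y)^tR_x\delta'(z)+\delta(z)^tL_x\delta'(y)$. Hence $\Omega$ vanishes on boundaries.

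By \cite{TW}, we can write $[s_1,s_2]+[s_3,s_4]=[u,v]$ with $u,v\in S(\cM)$. Then $\zeta=s_1\otimes s_2+s_3\otimes s_4-u\otimes v$ is a cycle. Choose derivations $\delta_1,\dots,\delta_4$ with $\delta_i(s_i)=\one$ and $\delta_i(s_j)=0$ for $j\ne i$. A $2\times4$ matrix over $E$ has rank at most $2$, so it has a non-zero kernel in $E^4$. Thus there is $(\eta_1,\dots,\eta_4)\neq0$ such that the derivation $\delta=\sum_i\delta_i(\cdot)\eta_i$ vanishes at $u$ and $v$. For this $\delta$,
\[
\Omega(\zeta)=\eta_1^t\delta'(s_2)-\eta_2^t\delta'(s_1)+\eta_3^t\delta'(s_4)-\eta_4^t\delta'(s_3).
\]
This is non-zero for one of the choices $\delta'=\delta_i$. So $\zeta$ is not a boundary.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We first prove \eqref{shape} for the elements of an algebraic infinite tensor product of matrix algebras. We then transfer it to arbitrary finite subsets of $S(\cM)$, and finally apply it to the complexes $C^q(\cA)$.

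The first lemma is a truncation of the classical realization of a free Lie algebra by polynomial vector fields (cf.\ \cite{Reu}). For $r=\ell=1$ it is the truncated Heisenberg pair used in \cite{TW}. We write $|w|$ for the length of a word $w$.

\begin{lemma}\label{block}
Let $r,\ell\ge1$ and $\varepsilon>0$. There are a matrix algebra $B$, a non-zero projection $e\in B$, elements $y_1,\dots,y_r\in B$, and elements $t_w\in B$ indexed by the words of length at most $\ell$ in $\{1,\dots,r\}$, such that $t_\emptyset=\one$ and:
\begin{enumerate}
\item[(i)] $\tau(e)\le\varepsilon$, and $\|y_c\|\le\varepsilon$ for all $c$;
\item[(ii)] all sufficiently long products of the $y_c$ are zero;
\item[(iii)] $[y_c,t_{c'w}]-\delta_{c,c'}t_w\in eBe$ whenever $1\le c,c'\le r$ and $|w|<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take commuting variables $\xi_w$, $1\le|w|\le\ell$. Let $m$ be their number and put $\xi_\emptyset=1$. Let $H$ be the space of polynomials of degree at most $N$, with the monomials as an orthonormal basis. Put $B=B(H)$ and let $e$ project onto the homogeneous polynomials of degree $N$. Then $\tau(e)=m/(N+m)$, which is at most $\varepsilon$ for large $N$. The vector fields
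\[
\partial_c=\sum_{|w|<\ell}\xi_w\frac{\partial}{\partial\xi_{cw}}
\]
preserve $H$. If $\xi_w$ is given weight $|w|$, then each $\partial_c$ lowers the weight by one. So long products of the $\partial_c$ vanish on $H$.

Let $T_w$ be multiplication by $\xi_w$ followed by deletion of the terms of degree $N+1$. By the Leibniz rule, $[\partial_c,T_{c'w}]-\delta_{c,c'}T_w$ annihilates the polynomials of degree less than $N$. Now let $f$ be homogeneous of degree $N$. Then $T_{c'w}f=0$, and $\partial_cf$ has components only in degrees $N-1$ and $N$. Hence both $T_{c'w}\partial_cf$ and $T_wf$ lie in $eH$. This shows that $[\partial_c,T_{c'w}]-\delta_{c,c'}T_w\in eBe$. Take $y_c=\lambda\partial_c$ and $t_w=\lambda^{-|w|}T_w$ with $\lambda>0$ small.
\end{proof}

We now use infinitely many such blocks. Each block solves the equations posed by the preceding ones. The solutions may have very large norm, which will do no harm.

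\begin{lemma}\label{model}
There are matrix algebras $A_j,B_j$, $j\ge1$, with every size occurring infinitely often among the $A_j$, which have the following properties. Put
\[
\cP=\overline{\bigotimes}_jA_j,\qquad \cQ=\overline{\bigotimes}_jB_j,\qquad\cW=\cP\ovt\cQ,
\]
and let $\cW_0\subset\cW$ be the algebra generated by all the $A_j$ and $B_j$.
\begin{enumerate}
\item[(i)] There are $Y,a\in S(\cW)$ such that $\cW_0\subset[Y,\cQ]+a\cQ a^*$.
\item[(ii)] There are $c_1,\dots,c_5\in S(\cW)$ such that $\cW_0\subset\sum_{i=1}^5[c_i,S(\cW)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any sequence $(A_j)$ in which every size occurs infinitely often. Choose contractions $b_1,b_2,\ldots$ such that, for each $j$, an initial segment $b_1,\dots,b_{r_j}$ is a basis of $A_1\cdots A_j$.

We define $B_j,e_j,y_{c,j},t_{w,j}$ inductively, with the convention that $y_{c,j}=0$ for $c>r_j$. Suppose that they are defined below $j$, and consider the operators
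\[
\Delta_c=\operatorname{ad}\Big(\sum_{i<j}y_{c,i}\Big),\qquad 1\le c\le r_j,
\]
on $B_1\cdots B_{j-1}$ (which means $\C$ if $j=1$). The algebras $B_i$ commute with each other, so by Lemma \ref{block}(ii) long products of the elements $\sum_{i<j}y_{c,i}$ vanish. Hence there is $\ell_j\ge1$ such that every product of $\ell_j$ of the operators $\Delta_c$ is zero. Apply Lemma \ref{block} with $r=r_j$, $\ell=\ell_j$ and $\varepsilon=2^{-j}/r_j$ to obtain $B_j,e_j,y_{c,j},t_{w,j}$. The series
\[
Y=\sum_{j\ge1}\sum_{c\le r_j}b_cy_{c,j}
\]
converges in norm. Put $W_j=A_1B_1\cdots A_jB_j$.

The space $\cW_0$ is spanned by the elements $b_{c'}v$ with $j\ge1$, $c'\le r_j$ and $v\in B_1\cdots B_{j-1}$. Fix one of them. Define $\Delta_\emptyset=\mathrm{id}$ and $\Delta_{cw}=\Delta_c\Delta_w$, and put
\[
k=\sum_{|w|<\ell_j}(-1)^{|w|}\Delta_w(v)\,t_{wc',j}\in B_1\cdots B_j .
\]
For $c\le r_j$ we have
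\begin{align*}
\Big[\sum_{i<j}y_{c,i},\,k\Big]&=\sum_{|w|<\ell_j-1}(-1)^{|w|}\Delta_{cw}(v)\,t_{wc',j},\\
[y_{c,j},k]&\equiv\delta_{c,c'}v-\sum_{|w|<\ell_j-1}(-1)^{|w|}\Delta_{cw}(v)\,t_{wc',j}\pmod{e_jW_je_j}.
\end{align*}
The first line uses the choice of $\ell_j$, and the second uses Lemma \ref{block}(iii). The element $k$ commutes with every $b_c$, and with $y_{c,i}$ for $i>j$. Therefore
\begin{equation}\label{error}
b_{c'}v=[Y,k]+z\qquad\text{for some } z\in e_jW_je_j .
\end{equation}

It remains to deal with $z$. Since $\sum_j\tau(e_j)\le1$, there are pairwise orthogonal projections $f_j\in\cQ$ with $\tau(f_j)=\tau(e_j)$. The corner $e_jW_je_j$ is a matrix algebra, and the $II_1$ factor $f_j\cQ f_j$ contains a unital matrix algebra of the same size. Their minimal projections have the same trace. Matching their matrix units, we get a partial isometry $a_j\in\cW$ with
\[
a_j^*a_j=f_j,\qquad a_ja_j^*=e_j,\qquad a_j^*W_ja_j\subset f_j\cQ f_j.
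\]
The series $a=\sum_ja_j$ converges absolutely in $S(\cW)$, and $af_j=a_j$. For $z$ as in \eqref{error}, put $k'=a_j^*za_j\in f_j\cQ f_j$. Then $ak'a^*=z$, which proves (i).

For (ii), note that $k'a^*af_j=k'a_j^*a_j=k'$. Hence
\[
z=[a,k'a^*]+k'+z',\qquad z'=k'a^*a(\one-f_j)\in f_jS(\cW)(\one-f_j).
\]
Put $h=\sum_i2^{-i}f_i$, and let $g$ be the inverse of $(2^{-j}-h)(\one-f_j)$ in the corner $(\one-f_j)\cQ(\one-f_j)$. Then $z'=[h,z'g]$. By \cite[Theorem 1]{KLT}, we have $\one=[p_1,q_1]+[p_2,q_2]$ for some $p_i,q_i\in S(\cP)$. As $k'$ commutes with $S(\cP)$, this gives $k'=[p_1,k'q_1]+[p_2,k'q_2]$. So (ii) holds with the five elements $Y,a,h,p_1,p_2$.
\end{proof}

From now on $\cM=\cN\ovt\cR$, and we use the notation of Section \ref{factors}. We place the model $\cW$ on tensor factors so sparse that the given operators have rapidly decreasing coefficients along $\cW_0$. Lemma \ref{model} can then be applied term by term.

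\begin{lemma}\label{transfer}
Let $I\subset\N$ be ample and let $X\subset\cS$ be a finitely generated $\cS^I$-subbimodule. There are an ample set $J\subset I$, elements $Y,a,c_1,\dots,c_5\in\cS_I$, and $\cS^I$-bimodule maps $\varphi,\varphi':X\to\cS^J$ and $\psi_1,\dots,\psi_5:X\to\cS$ such that, for all $x\in X$,
\begin{align}
x&=Y\varphi(x)-\varphi(x)Y+a\varphi'(x)a^*,\label{gen}\\
x&=\sum_{i=1}^5[c_i,\psi_i(x)].\label{comm}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: constants depending only on the model.}
List $A_1,B_1,A_2,B_2,\ldots$ as $C_1,C_2,\ldots$. Put $V_0=\C$, $V_n=C_1\cdots C_n$ and $m_n=\dim V_n$. Choose a $\tau$-orthonormal sequence of unitaries $u_1,u_2,\ldots$ such that $u_1,\dots,u_{m_n}$ span $V_n$ for every $n$. By Lemma \ref{model},
\begin{equation}\label{basis}
u_\nu=[Y,k_\nu]+ak'_\nu a^*=\sum_{i=1}^5[c_i,\eta_{i,\nu}],\qquad k_\nu,k'_\nu\in\cQ,\quad\eta_{i,\nu}\in S(\cW).
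\end{equation}
Let $G_\nu=\{u_\nu,k_\nu,k'_\nu,\eta_{1,\nu},\dots,\eta_{5,\nu}\}$. By \eqref{mu}, there are $\varepsilon_n>0$ such that, for every trace-preserving embedding $\cW\subset\cM$ and every $y\in\cS$,
\begin{equation}\label{eps}
\|y\|_S\le\varepsilon_n\quad\Longrightarrow\quad\|yg\|_S\le2^{-n}/m_n\quad\text{for all } g\in G_\nu,\ \nu\le m_n .
\end{equation}
Choose $\gamma_0,\gamma_1,\ldots>0$ with $m_n(\gamma_{n-1}+\gamma_n)\le\varepsilon_n$ for $n\ge1$.

\emph{Step 2: the embedding.}
Let $F$ be a finite set generating $X$. For each $n\ge0$ choose $l_n$ such that every $x\in F$ has an approximant
\[
x^{(n)}\in\cN\ovt\cR_{\{1,\dots,l_n\}},\qquad\|x-x^{(n)}\|_S\le\gamma_n.
\]
Since $I$ is ample, there are $i_1<i_2<\cdots$ in $I$ with $D_{i_n}\cong C_n$ and $i_n>l_{n-1}$. Identify $C_n$ with $D_{i_n}$. Then
\[
\cM=\cL\ovt\cW,\qquad\cL=\cN\ovt\cR_{\N\setminus\{i_1,i_2,\dots\}},
\]
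and we have $S(\cW)\subset\cS_I$ and $\cS^I\subset S(\cL)$. The set $J=\{i_1,i_3,i_5,\dots\}$ is ample, and $\cS^J=S(\cL\ovt\cQ)$.

Let $x\in F$. By the choice of the indices, $x^{(n)}\in\cL\ovt V_n$. With $x^{(-1)}=0$, write
\[
x^{(n)}-x^{(n-1)}=\sum_{\nu\le m_n}x_{n,\nu}u_\nu,\qquad x_{n,\nu}\in\cL,
\]
and put $x_{n,\nu}=0$ for $\nu>m_n$. For $\nu\le m_n$ we have
\[
x_{n,\nu}=m_n^{-1}\sum_{\sigma\le m_n}u_\sigma\big(x^{(n)}-x^{(n-1)}\big)u_\nu^*u_\sigma^* .
\]
Hence $\|x_{n,\nu}\|_S\le\varepsilon_n$ for $n\ge1$. Let $g=(g_\nu)$ be any sequence with $g_\nu\in G_\nu$. By \eqref{eps}, the double series $\sum_{n,\nu}x_{n,\nu}g_\nu$ converges absolutely. Taking $g_\nu=u_\nu$ shows, in particular, that
\begin{equation}\label{abs}
\sum_{n,\nu}\|x_{n,\nu}\|_S<\infty .
\end{equation}
So we may define
\[
x_\nu=\sum_nx_{n,\nu}\in S(\cL),\qquad \Phi_g(x)=\sum_{n,\nu}x_{n,\nu}g_\nu=\sum_\nu x_\nu g_\nu .
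\]
For $g=(u_\nu)$ we have $\Phi_g(x)=x$.

\emph{Step 3: $\Phi_g$ extends to a bimodule map on $X$.}
Suppose that
\[
\sum_{l=1}^Ns_lx^ls'_l=0,\qquad x^1,\dots,x^N\in F,\quad s_l,s_l'\in\cS^I .
\]
We must show that $\sum_ls_l\Phi_g(x^l)s_l'=0$. This sum equals $\sum_\nu z_\nu g_\nu$, where $z_\nu=\sum_ls_lx^l_\nu s'_l$. So it suffices to prove that each $z_\nu$ is zero. The conditional expectation $E_\cL:\cM\to\cL$ is not defined on $\cS$, so we first cut down by projections.

Fix $\varepsilon>0$. For each coefficient $y=x^l_{n,\nu}$ choose a projection $p_y\in\cL$ with $\tau(\one-p_y)+\|yp_y\|\le2\|y\|_S$. The coefficients are bounded and satisfy \eqref{abs}. Taking the infimum of the $p_y$ over all but finitely many triples $(l,n,\nu)$, we obtain a projection $p\in\cL$ with
\[
\tau(\one-p)<\varepsilon,\qquad\sum_{l,n,\nu}\|x^l_{n,\nu}p\|<\infty .
\]
Then $x^lp=\sum_{n,\nu}x^l_{n,\nu}p\,u_\nu$ converges in norm. Thus $x^lp\in\cM$ and $E_\cL(x^lp\,u_\nu^*)=x^l_\nu p$.

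Each $(\one-p)s_l'$ has support of trace less than $\varepsilon$. Hence there are projections $q,q'\in\cL$ with $\tau(\one-q)<\varepsilon$ and $\tau(\one-q')<(N+1)\varepsilon$ such that all the $qs_l$ and $s'_lq'$ are bounded and $s'_lq'=ps'_lq'$. Then
\[
\sum_l(qs_l)(x^lp)(s'_lq')=0.
\]
Multiplying by $u_\nu^*$ on the right and applying $E_\cL$, we get $qz_\nu q'=0$. So the support of $z_\nu$ has trace at most $(N+2)\varepsilon$. Since $\varepsilon$ is arbitrary, $z_\nu=0$.

\emph{Step 4: the identities.}
Let $\varphi$, $\varphi'$ and $\psi_i$ be the maps $\Phi_g$ for $g=(k_\nu)$, $(k'_\nu)$ and $(\eta_{i,\nu})$, respectively. The first two take values in $S(\cL\ovt\cQ)=\cS^J$. For $x\in F$, multiply \eqref{basis} by $x_\nu$, which commutes with $S(\cW)$, and sum over $\nu$. This gives \eqref{gen} and \eqref{comm} on $F$. Both sides of these identities are $\cS^I$-bimodule maps, so they hold on $X$.
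\end{proof}

Next we apply Lemma \ref{transfer} to the factors of a tensor one at a time, shrinking the ample set at each step. Let $I$ and $X$ be as in that lemma. Call a map $X^{\otimes(q+1)}\to\cS^{\otimes(q+1)}$ \emph{elementary} if it has the form $f_0\otimes\dots\otimes f_q$, where the $f_i:X\to\cS$ are $\cS^I$-bimodule maps. Call it \emph{negligible} if it is a finite sum of maps $\theta_i(r)\circ f$ with $f$ elementary and $r\in\cS_I$.

\begin{lemma}\label{peel}
Every elementary map is negligible.
\end{lemma}

\begin{proof}
Multiplying a bimodule map $f_i$ on either side by an element of $\cS_I$ gives another bimodule map. By the definition of $\theta_i$, modulo negligible maps we may move an element of $\cS_I$ from the right of $f_i$ to the left of $f_{i+1}$, and back. Here the indices are taken modulo $q+1$.

We prove the following statement by induction on $m=0,\dots,q$: \emph{if $f_{m+1},\dots,f_q$ take values in $\cS^J$ for some ample $J\subset I$, then $f=f_0\otimes\dots\otimes f_q$ is negligible.} The case $m=q$, with $J=I$, is the lemma.

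Under this hypothesis, an element of $\cS_J$ standing to the right of $f_m$ can be moved through $f_{m+1},\dots,f_q$, with whose values it commutes, to the left of $f_0$. Also $\cS^I\subset\cS^J$, so $f_m(X)$ lies in a finitely generated $\cS^J$-subbimodule of $\cS$. Apply Lemma \ref{transfer} to this subbimodule, with $J$ in place of $I$. The resulting coefficients $Y,a,c_i$ lie in $\cS_J$.

Let $m=0$. By \eqref{comm}, $f$ is a sum of maps
\[
(cg-gc)\otimes f_1\otimes\dots\otimes f_q,
\]
where $c\in\cS_J$ and $g:X\to\cS$ is an $\cS^I$-bimodule map. Moving $c$ once around the tensor shows that each of these is negligible.

Let $m\ge1$. By \eqref{gen}, $f_m$ is a sum of three maps $rgr'$, where $r,r'\in\cS_J$ and $g:X\to\cS^{J'}$ is an $\cS^I$-bimodule map for some ample $J'\subset J$. Move $r$ to the right of $f_{m-1}$, and move $r'$ to the left of $f_0$. We obtain elementary maps whose components with indices $m,\dots,q$ take values in $\cS^{J'}$. They are negligible by the induction hypothesis.
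\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose pairwise disjoint ample sets $I_1,I_2,\ldots$. Put $\cA_m=\cS_{I_1\cup\dots\cup I_m}$ and $\cA=\bigcup_m\cA_m$. By Lemma \ref{descent}, it is enough to show that every cycle $\zeta$ of $C^q(\cA)$ is a boundary.

Write $\zeta$ as a finite sum of cyclic words, and choose $m$ such that all entries in their brackets lie in $\cA_m$. Put $I=I_{m+1}$, so that $\cA_m\subset\cS^I$ and $\cS_I\subset\cA$. Let $X$ be the $\cS^I$-bimodule generated by the finitely many entries $x_i$ of these words.

The cyclic words with all $x_i\in X$ and with brackets over $\cA_m$ span a subcomplex of $C^q(\cA_m)$ containing $\zeta$. An elementary map $f$ induces a chain map from this subcomplex to $C^q(\cA_m)$, because its components are $\cA_m$-bimodule maps. So $f(\zeta)$ is a cycle of $C^q(\cA_m)$.

Apply Lemma \ref{peel} to the inclusion $X^{\otimes(q+1)}\to\cS^{\otimes(q+1)}$. It expresses $\zeta$ as a finite sum of terms $\theta_i(r)f(\zeta)$ with $f$ elementary and $r\in\cS_I$. Each such $r$ belongs to $\cA$ and commutes with $\cA_m$. By Lemma \ref{homotopy}, every term is a boundary in $C^q(\cA)$.
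\end{proof}

A Lie algebra is \emph{acyclic} if its homology with trivial coefficients vanishes in all positive degrees. The skew-adjoint elements of $S(\cM)$ form the Lie algebra $\mathfrak u(\cM)$ of the unitary group of $\cM$ \cite{AM}.

\begin{corollary}\label{lie}
Let $\cM$ and $\Bbbk$ be as in Theorem \ref{main}. Then $HC_n(S(\cM))=0$ for all $n\ge0$. The Lie algebra $S(\cM)$ over $\Bbbk$ and the real Lie algebra $\mathfrak u(\cM)$ are acyclic. In particular, all their central extensions split.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Connes' periodicity sequence \cite[Section 2.2]{Lod}.

Let $\cA$ be a unital algebra over a field of characteristic zero. The Loday--Quillen--Tsygan theorem says that $H_*(\mathfrak{gl}(\cA))$ is the free graded-commutative algebra on $HC_{*-1}(\cA)$. Moreover, $H_n(\mathfrak{gl}_d(\cA))\cong H_n(\mathfrak{gl}(\cA))$ when $d$ is large in terms of $n$ alone \cite[Sections 10.2 and 10.3]{Lod}. For every $d$ we have $\cM\cong M_d(\cM)$, so $S(\cM)\cong\mathfrak{gl}_d(S(\cM))$ as Lie algebras. Hence $S(\cM)$ is acyclic. Finally, $\mathfrak u(\cM)\otimes_{\mathbb R}\C\cong S(\cM)$, and homology commutes with extension of scalars.
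\end{proof}

\section{Acyclicity of the groups of units}

Every countable subset of $\cR^\omega$ has infinitely many commuting conjugates. We use them in an infinite repetition argument, in the tradition of \cite{Mat,HM}. Infinitely many orthogonal copies of a representation do not fit into a finite algebra. Instead, we put its $2^j$-th tensor power on a projection of trace $2^{-j-1}$.

\begin{proof}[Proof of Theorem \ref{groups}]
Let $G$ be either of the two groups. Let $n\ge1$, assume that $H_j(G)=0$ for $0<j<n$, and take $z\in H_n(G)$. Homology commutes with increasing unions, and countable groups have countable homology. By repeatedly enlarging a countable subgroup, we therefore find a countable $\Gamma\subset G$ such that $H_j(\Gamma)=0$ for $0<j<n$ and $z$ is the image of some $\zeta\in H_n(\Gamma)$.

For a homomorphism $\alpha:\Gamma\to G$, put $[\alpha]=\alpha_*\zeta$. Conjugate homomorphisms give the same class. The K\"unneth formula gives $H_n(\Gamma\times\Gamma)=H_n(\Gamma)\oplus H_n(\Gamma)$. Hence, for the pointwise product of homomorphisms with commuting ranges,
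\begin{equation}\label{add}
[\alpha\beta]=[\alpha]+[\beta].
\end{equation}

Write $\cR$ as the weak closure of an increasing union of matrix algebras $F_k$. The elements of $\Gamma$ are affiliated with a countably generated von Neumann subalgebra of $\cR^\omega$. Approximating representing sequences of its generators, we find integers $k_m$ such that $\Gamma\subset S(\prod_\omega F_{k_m})$. For each $m$ identify
\[
\cR=(F_{k_m}\ovt F_{k_m}\ovt\cdots)\ovt\cR,
\]
so that the first tensor factor is the given subalgebra $F_{k_m}$. In the ultraproduct we obtain:
\begin{itemize}
\item homomorphisms $\pi_1,\pi_2,\ldots:\Gamma\to G$ with commuting ranges, where $\pi_1$ is the inclusion;
\item a $II_1$ subfactor $\cP\subset\cR^\omega$ commuting with all their ranges;
\item for each finitely supported permutation $s$ of $\N$, a unitary that commutes with $\cP$ and conjugates every $\pi_i$ to $\pi_{s(i)}$.
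\end{itemize}
For a projection $e\in\cP$ commuting with $\alpha(\Gamma)$, put $\alpha^e=e\alpha+\one-e$.

For $j\ge0$ let $\lambda_j=\pi_1\cdots\pi_{2^j}$ and $\lambda'_j=\pi_{2^j+1}\cdots\pi_{2^{j+1}}$. Choose a unitary $w_j$ commuting with $\cP$ that conjugates $\lambda_j$ to $\lambda_j'$. Choose orthogonal projections $e_0,e_1,\ldots\in\cP$ with $\tau(e_j)=2^{-j-1}$. The absolutely convergent series
\[
\sigma=\sum_{j\ge0}e_j\lambda_j,\qquad \rho=e_0+\sum_{j\ge0}e_{j+1}\lambda_j,\qquad\rho'=e_0+\sum_{j\ge0}e_{j+1}\lambda'_j
\]
define homomorphisms $\Gamma\to G$. We compute $[\sigma]$ in two ways.

Since $\lambda_{j+1}=\lambda_j\lambda_j'$, we have $\sigma=\pi_1^{e_0}\rho\rho'$, and the three factors have commuting ranges. The unitary $e_0+\sum_je_{j+1}w_j$ conjugates $\rho$ to $\rho'$. By \eqref{add},
\[
[\sigma]=[\pi_1^{e_0}]+2[\rho].
\]
Next, choose projections $e'_j\le e_j$ in $\cP$ with $\tau(e_j')=\tau(e_{j+1})$, and put $f=\sum_je_j'$. Some unitary of $\cP$ carries each $e_j'$ to $e_{j+1}$ and $\one-f$ to $e_0$. It conjugates $\sigma^f$ to $\rho$. In the same way, $\sigma^{\one-f}$ is conjugate to $\rho$. Since $\sigma=\sigma^f\sigma^{\one-f}$, we get
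\[
[\sigma]=2[\rho].
\]
Thus $[\pi_1^{e_0}]=0$. The homomorphisms $\pi_1^{e_0}$ and $\pi_1^{\one-e_0}$ are conjugate, so $z=[\pi_1]=2[\pi_1^{e_0}]=0$. By induction, $G$ is acyclic.

Finally, $M_d(\cR^\omega)\cong\cR^\omega$ for every $d$. So each group $GL_d(S(\cR^\omega))$ is acyclic, and so is their union $GL(S(\cR^\omega))$. Hence $BGL(S(\cR^\omega))^+$ is simply connected and acyclic, and its homotopy groups $K_n(S(\cR^\omega))$, $n\ge1$, vanish.
\end{proof}

Theorem \ref{main} covers the separable factor $\cR$ because Hochschild chains are multilinear, so the linear identity \eqref{shape} can stand in for exact commutation. We have not found a comparable substitute for chains of a group, and the following remains open.

\begin{prob}
Is the unitary group of $\cR$ acyclic? Is $K_n(S(\cR))=0$ for all $n\ge1$?
\end{prob}

\end{document}
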